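\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\boxtimes$}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Perfect cloaking by bathymetry]{Surface waves over a bottom with moats and thin trenches: perfect cloaking of an arbitrary obstacle}
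\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\noindent\textbf{Abstract.} We study the scattering of surface waves by a fixed obstacle in a three-dimensional layer of water, in the full linear theory. We prove that, at any prescribed frequency, every obstacle can be made perfectly invisible for all directions of incidence and observation by changing only the depth in an arbitrarily thin annulus around it. The depth is positive, continuous, and smooth away from one circle, and there are no trapped modes. For continuous beds, this answers the question raised by the computations of Porter and Newman for a vertical cylinder. We also show that some oscillation of the bed is unavoidable: in particular, no piecewise analytic axisymmetric bed cloaks a cylinder perfectly.
\end{minipage}
\end{center}

\section{Introduction.}

\subsection{Invisibility and cloaking for water waves.}

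A surface wave which meets a structure or an uneven bottom produces a scattered wave. The configuration is \emph{perfectly invisible} if this wave decays exponentially, so that nothing is seen from afar. In a planar channel, invisibility amounts to finitely many equations. Bonnet-Ben Dhia, Nazarov and Taskinen \cite{BNT} solved them by fine-tuning a gently sloping bottom, for every angle of incidence but one. Chesnel, Nazarov and Taskinen \cite{CNT} cancelled the reflection at every angle with thin tunnels under the bottom. In their construction, the first correction to the transmission coefficient is proportional to the energy stored in the tunnels. This energy has a sign, and a phase shift remains in general. In acoustics, fine-tuning also gives invisibility for finitely many directions in free space \cite{BCN}.

In three dimensions one would like to hide a \emph{given} structure from \emph{all} directions. Porter and Newman \cite{PN} proposed to do this for a vertical cylinder by varying the depth in an annulus; see also the review \cite{Po}. Their optimisation drives the scattering cross-section towards zero as the bed is refined, which suggests that a perfect cloak exists. McIver \cite{Mc} proved that certain systems of structures over a horizontal bed cannot be transparent. To our knowledge, the existence of a perfect cloak made of bathymetry has not been proved for any obstacle. There are infinitely many equations to satisfy, and the closest two-dimensional model is rigid. Indeed, a smooth compactly supported potential in the plane is determined by its scattering amplitude at one energy, by Bukhgeim's theorem \cite{Bu}, and the transparent potentials of Grinevich and Novikov \cite{GN} have unbounded support.

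We prove that perfect cloaks exist (Theorem \ref{thMain}). The obstacle and the frequency are arbitrary, and the cloak is the graph of a continuous positive depth which varies only in a prescribed annulus. It follows that the far field at one frequency does not determine the seabed, even among compactly supported perturbations of a flat one. Our bed oscillates infinitely often near its outer rim. Proposition \ref{propSign} shows that oscillation there cannot be avoided.

\subsection{Thin structures and nonlocal energies.}

The cloak has two parts. The inner part consists of finitely many concentric moats separated by ridges. Each moat resonates in one angular mode, and together they make the scattering as small as we wish. The use of weakly coupled cavities to prescribe finitely many eigenvalues follows Colin de Verdi\`ere \cite{CdV}.

The outer part removes the remaining scattering exactly. A gentle change of depth produces, to first order, only a local energy, and this is too little. A thin trench with a well at each end produces a nonlocal energy, as do the tunnels of \cite{CNT} and the thin connections of Camar-Eddine and Seppecher \cite{CS}. Unlike a tunnel, it keeps the bottom a graph. A Volterra equation shows that trench energies, together with local ones, span all the corrections that we need. However, trenches can only be dug in positive amounts, so the available corrections form a cone. We show that this cone has an interior point of finite rank. At each step we then aim not at zero but at a small negative multiple of the interior point for the \emph{next} step. Superlinear convergence absorbs the growth of the constants, as in Moser's method \cite{Mo}.

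\subsection{Outline of the paper.}

Section \ref{secSetting} describes the problem. In Section \ref{secMain} we state three propositions, deduce the cloaking theorem from them, and prove the result on oscillation. Section \ref{secCone} studies the cone of first-order corrections. Section \ref{secJust} justifies the asymptotics for the trenches and for the moats. We close with some remaining questions.

\section{Setting of the water-wave problem.}\label{secSetting}

\subsection{Notation.}

Points of $\bbR^3$ are written $(x,z)$, and $(r,\theta)$, $\theta\in\bbT:=\bbR/2\pi\mathbb Z$, are the polar coordinates of $x$. Let $\Pi:=\bbR^2\times(-d,0)$. The obstacle is described by a connected Lipschitz water domain $\Omega^\circ\subset\{z<0\}$ which differs from $\Pi$ only in a compact subset of $\{r<a\}$. The free surface $\Gamma$ is a relatively open part of $\partial\Omega^\circ\cap\{z=0\}$ which contains its points with $r\ge a$. This covers fixed bodies, submerged or not, and local changes of the bed.

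Fix $a'>a$. A \emph{depth function} is a bounded lower semicontinuous function $H$ on $\{r\ge a\}$ such that $H-d$ has compact support in $\{a<r<a'\}$. We require $\inf H>0$, except in \S\ref{secMoats}, where $H$ may vanish on finitely many circles, called walls. In
\[
\Omega=\Omega(H):=(\Omega^\circ\cap\{r<a\})\cup\{r\ge a,\ -H(x)<z<0\}
\]
we consider, for a fixed $\lambda>0$, the problem
\begin{equation}\label{pb}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\Omega\setminus\Gamma,\qquad \partial_zu=\lambda u\ \text{ on }\Gamma .
\end{equation}
Solutions are weak solutions, of class $H^1$ in bounded parts of $\Omega$. We fix radii
\[
a<a_0<a_1<a_2<a_3<a_4<a'<R,\qquad Y_m'(ka_0)\,Y_m(kR)\ne0\quad\text{for all }m .
\]
Here $J_m,Y_m,K_m$ are the Bessel functions and $k>0$ solves $k\tanh(kd)=\lambda$. We also set
\[
\Sigma:=(\Pi\cap\{a_1<r<a_4\})\setminus\{a_2\le r\le a_3,\ z\le -d/2\}.
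\]

\subsection{Surface waves and the reactance form.}

Let $\varphi(z):=\cosh k(z+d)$, and let $\cV$ be the space of real solutions of $\Delta v+k^2v=0$ in $\bbR^2$. The incident waves are the functions $v\varphi$ and their complex combinations. We call $\Omega$ \emph{perfectly invisible} if, for every unit vector $e\in\bbR^2$, problem \eqref{pb} has a solution $u$ such that $u-e^{ike\cdot x}\varphi$ decays exponentially as $r\to\infty$.

It is convenient to use a real condition at infinity. A solution in the flat exterior region is \emph{of type $Y$} if it is a series in the modes
\[
Y_m(kr)e^{im\theta}\varphi(z),\qquad K_m(k_jr)e^{im\theta}\cos k_j(z+d),\quad\text{where }-k_j\tan(k_jd)=\lambda,\ k_j>0 .
\]
Let $\mathcal N$ be the real symmetric operator $u\mapsto\partial_ru$ on $r=R$ for such solutions. On $\Omega_R:=\Omega\cap\{r<R\}$ set
\[
\fa(u,\Psi):=(\nabla u,\nabla\Psi)_{\Omega_R}-\lambda(u,\Psi)_{\Gamma\cap\{r<R\}}-\langle\mathcal Nu,\Psi\rangle .
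\]
Let $D_0$ be the union of $\Omega_R\setminus\{a\le r\le a'\}$ and of a thin layer under the free surface. It is a finite union of Lipschitz domains. Since $-\mathcal N$ is bounded below, the trace inequality and the Poincar\'e inequality on vertical lines give
\begin{equation}\label{Garding}
\|u\|^2_{H^1(\Omega_R)}\le C\,\fa(u,u)+C\|u\|^2_{L^2(D_0)} .
\end{equation}
Thus the Fredholm alternative holds. We call $\Omega$ \emph{regular} if $\fa$ has trivial kernel. The symmetric Green operator $G$ is then defined by $\fa(Gf,\Psi)=(f,\Psi)$.

Let $\Omega$ be regular and flat for $r\ge\rho$. Take a smooth function $\chi(r)$ equal to $0$ for $r\le\rho$ and to $1$ for $r\ge\rho'$, where $\rho<\rho'<R$. For $v\in\cV$ put
\begin{equation}\label{uv}
f_v:=\Delta(\chi v\varphi),\qquad u_v:=\chi v\varphi+Gf_v,\qquad s_v:=u_v-v\varphi\quad(r>\rho).
\end{equation}
Then $u_v$ is the unique solution of \eqref{pb} for which $s_v$ is of type $Y$. The \emph{reactance form} is the symmetric form
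\begin{equation}\label{defK}
\cK(v,v'):=\int_{r=R}\big(v'\varphi\,\partial_ru_v-u_v\,\partial_r(v'\varphi)\big)\,dS=-(f_v,\chi v'\varphi)-(Gf_v,f_{v'}).
\end{equation}
If $\cK=0$, the Wronskian relation shows that $s_v$ contains no mode $Y_m$, so that $\Omega$ is perfectly invisible. Moreover, in a regular domain the physical scattering problem has at most one solution. Indeed, an outgoing solution of \eqref{pb} carries no energy, hence decays exponentially, hence is of type $Y$. Our task is therefore to find a regular domain with $\cK=0$.

\subsection{Two stability lemmas.}

\begin{lemma}\label{lemConv}
Let $\Omega(H)$ be regular, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $H_i\uparrow H$ pointwise and $\inf H_1>0$;
\item[(b)] $H_i$ and $H$ are continuous and positive, and $H_i\to H$ uniformly;
\item[(c)] $H$ has one wall, with constant depths next to it, and $H_i$ is obtained by replacing the value $0$ by $\eta_i\downarrow0$.
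\end{itemize}
Then $\Omega(H_i)$ is regular for large $i$, and $G_i\to G$ in the operator norm of $L^2(D)$, for any finite union $D$ of Lipschitz domains contained in all the truncated domains.
\end{lemma}

\begin{proof}
Estimate \eqref{Garding} is uniform in $i$. Let $u_i$ be solutions with sources $f_i\rightharpoonup f$ in $L^2(D)$, and suppose that they are bounded in $L^2(D\cup D_0)$. They are then bounded in $H^1$. A subsequence converges strongly in $L^2(D\cup D_0)$, and weakly together with the gradients, to some $u\in H^1(\Omega_R)$. This limit is a solution with source $f$, because one can pass to the limit for a dense set of test functions. In case (a) these are all functions, in case (b) those which are smooth up to the graph, and in case (c) those which vanish near the waterline of the wall, a set of zero capacity. Both assertions now follow by contradiction.
\end{proof}

The next estimate does not involve the part $r<a_1$ of the domain. Put
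\[
\tn{\Psi}:=\|\nabla\Psi\|_{L^2(\Omega\cap\{a_2<r<a_3\})}+\|\Psi\|_{L^2(\Sigma)} .
\]

\begin{lemma}\label{lemApriori}
Let $\Omega(H)$ be regular, with $H\ge d/2$ for $a_2\le r\le a_3$ and $H=d$ elsewhere in $\{r\ge a_1\}$. Let $M$ be the norm of $G$ in $L^2(\Sigma)$. If $\fa(u,\Psi)=\cR(\Psi)$ and $|\cR(\Psi)|\le\tn\Psi$ for all $\Psi$, then $\tn u\le C(1+M)$, with $C$ independent of $H$.
\end{lemma}

\begin{proof}
Test with $\chi^2u$, where $\chi(r)=1$ on $[a_2,a_3]$ and $\operatorname{supp}\chi\subset(a_1,a_4)$. This gives $\|\nabla(\chi u)\|^2=\|u\nabla\chi\|^2+\lambda\|\chi u\|^2_{L^2(\Gamma)}+\cR(\chi^2u)$. The trace inequality in the upper half of the layer yields
\begin{equation}\label{Cacc}
\tn u\le C\big(\|u\|_{L^2(\Sigma)}+\|\cR\|\big),
\end{equation}
whether or not the domain is regular. Hence $\tn{Gf}\le C(1+M)\|f\|$ for $f\in L^2(\Sigma)$. Since $(u,f)=\cR(Gf)$, we get $\|u\|_{L^2(\Sigma)}\le C(1+M)$, and we use \eqref{Cacc} again.
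\end{proof}

\section{Invisible topographies.}\label{secMain}

We first state the three ingredients of the construction and show how they combine. They are proved in Sections \ref{secCone} and \ref{secJust}.

\subsection{An ideal cloak.}

The exterior $\Pi\cap\{r>a_0\}$ of a vertical cylinder is regular, by the choice of $a_0$. Let $G_c$ be its Green operator, and let $\Pi_1:=\Pi\cap\{a_1<r<R\}$. For $f\in L^2(\Pi_1)$, let $e_m(f)$ be the $m$-th Fourier coefficient of $G_cf$ on the waterline $r=a_0$, $z=0$. The norms of the functionals $e_m$ decay faster than any power of $|m|$. For a real sequence $\tau=(\tau_m)_{m\ge0}$ of polynomial growth, we can thus define a symmetric operator $G^\tau$ by
\[
(G^\tau f,f):=(G_cf,f)+\sum_{m\in\mathbb Z}\tau_{|m|}|e_m(f)|^2 .
\]

\begin{proposition}\label{propMoats}
In the operator norm of $L^2(\Pi_1)$, each $G^\tau$ is a limit of Green operators of regular domains $\Omega(H)$, where $H$ is smooth, positive, and equal to $d$ for $r\ge a_1$.
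\end{proposition}

Formulas \eqref{uv} and \eqref{defK}, with $\rho=a_1$ and $\rho'=a_2$, associate with $G^\tau$ a scattered field, of type $Y$ in $r>a_2$, and a form $\cK^\tau$. For $v=\sum v_mJ_m(kr)e^{im\theta}$, the explicit solution for the cylinder gives
\begin{equation}\label{Ktau}
\cK^\tau(v,v)=-\sum_m|v_m|^2\bigg(4\|\varphi\|_{L^2}^2\frac{J_m'(ka_0)}{Y_m'(ka_0)}+\tau_{|m|}\Big(\frac{2\varphi(0)}{\pi ka_0Y'_m(ka_0)}\Big)^2\bigg).
\end{equation}
This vanishes for a sequence $\tau^*_m=\mathrm{const}\cdot J_m'(ka_0)Y_m'(ka_0)=O(1+m)$. We call the corresponding collection $G^*,u_v^*,s^*_v$ the \emph{ideal state}. It is only a limit of domains.

For $v=J_m(kr)e^{im\theta}$, write $u^*_v(r,\theta,-d)=U_m(r)e^{im\theta}$. The function $U_m$ is analytic for $r>a_2$. It is not constant, because $U_m(r)-J_m(kr)$ decays exponentially as $r\to\infty$. Hence there is $b_*\in(a_2,a_3)$ such that none of $J_m(kb_*)$, $Y_m(kb_*)$, $U_m(b_*)$, $U'_m(b_*)$ vanishes. For large $|m|$ we have $\|f_v\|\le C|mJ_m(ka_2)|$. So, near $b_*$, the difference $U_m(r)-J_m(kr)$ and its derivative are exponentially small in $|m|$ compared with $J_m(kr)$. By the large-order asymptotics of Bessel functions, there is an interval $B=[b_*,b_*+2g_0]\subset(a_2,a_3)$, with $g_0<\min(1,d/4)$, such that
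\begin{equation}\label{Bessel}
\Big|\frac{J_m(kr)}{J_m(kr')}\Big|\asymp\Big|\frac{Y_m(kr')}{Y_m(kr)}\Big|\asymp\Big(\frac r{r'}\Big)^{|m|},\qquad |U_m(r)|\asymp\frac{|U_m'(r)|}{1+|m|}\asymp|J_m(kr)|
\end{equation}
uniformly in $m\in\mathbb Z$ and $r,r'\in B$. Since $r^{|m|}K_m(r)$ decreases, the $m$-th angular component $s_m$ of a solution of type $Y$ satisfies
\begin{equation}\label{decay}
\|s_m\|_{L^2(r=r'')}\le C(r'/r'')^{|m|}\|s_m\|_{L^2(r=r')},\qquad r'\le r''\text{ in }B .
\end{equation}

For $r\in B$, $v\in\cV$ and a symmetric form $q$ on $\cV$, we set
\[
\|v\|_r:=\|v(r,\cdot)\|_{L^2(\bbT)},\qquad \|q\|_r:=\sup_{\|v\|_r\le1}|q(v,v)| .
\]
Up to a uniform constant, the first norm increases with $r$ and the second decreases.

\subsection{Asymptotics of the reactance form.}

A \emph{frame} is a triple $(\rho,g,\ell)$ with $b_*\le\rho<\rho+7g\le b_*+g_0$ and $0<\ell\le\min(1,d/(4a_3))$. We write
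\[
r_j:=\rho+jg,\qquad b:=r_6 .
\]
A regular domain $\Omega(H)$ with smooth positive $H$ is \emph{admissible at $\rho$} if
\[
H=d\ \text{ for }r\in[a_1,b_*]\cup[\rho,\infty),\qquad |H-d|\le d/4\ \text{ for }r\ge a_1,\qquad \|G-G^*\|_{L^2(\Sigma)}\le1 .
\]
An \emph{admissible state} is either such a domain or the ideal state. For two states and $\rho'\ge\rho$ we put
\[
\dist_{\rho'}(\Omega,\Omega'):=\sup_{\|v\|_{\rho'}\le1}\|s_v-s_v'\|_{L^2(r=\rho')} .
\]
From now on, constants $C$ depend neither on the frame nor on the state. The letter $\Lambda$ stands for large constants of the form $C(\ell)g^{-p}$, with $p$ absolute, which do not depend on the state. For example, Lemma \ref{lemApriori}, with a cut-off varying in $(\rho,\rho+g/2)$ in \eqref{uv}, gives
\begin{equation}\label{sbound}
\|s_v\|_{L^2(r=r_1)}\le\Lambda\|v\|_{r_1}
\end{equation}
for admissible domains. The same bound is clear for the ideal state.

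Let $\cI:=\bbT\times(0,\pi)$ parametrise the arcs $I=(\theta_0,\theta_0+L)$, with $dI=d\theta_0\,dL$. For a smooth function $\psi$ on $\bbT$, let $U_I(\theta,\zeta)$ be the harmonic function in $I\times(0,\ell)$ such that
\[
U_I(\cdot,0)=\psi,\qquad U_I(\theta_0,\cdot)=\psi(\theta_0),\qquad U_I(\theta_0+L,\cdot)=\psi(\theta_0+L),\qquad\partial_\zeta U_I(\cdot,\ell)=0 .
\]
Let $E_I(\psi)$ be its Dirichlet integral. This is the energy, per unit width, of a trench along $I$ with a well at each end. For a bounded Borel function $\mu$ on $\cI$ and a real measure $\nu$ on $\{r_2\le r\le b\}$, we define the quadratic forms
\begin{equation}\label{defF}
F_\mu(\psi):=\int_\cI\mu(I)\frac{E_I(\psi)}{\ell L}\,dI,\qquad
\cF[\mu,\nu](u):=F_\mu\big(u(b,\cdot,-d)\big)+\int|\nabla u(x,-d)|^2\,d\nu(x).
\end{equation}
For a state $\Omega$, we denote by $\cF_\Omega[\mu,\nu]$ the form $v\mapsto\cF[\mu,\nu](u_v)$. We call $(\mu,\nu)$ a \emph{control} if $0\le\mu\le1$ and $\nu$ has total variation at most $1$.

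\begin{proposition}\label{propReal}
Let $\Omega(H)$ be a domain admissible at $\rho$, let $(\mu,\nu)$ be a control, and let $0<t\le1/\Lambda$. There is a regular domain $\Omega'=\Omega(H')$ such that $H'$ is smooth, $H'=H$ outside $\{r_1<r<r_7\}$, $|H'-d|\le a_3\ell$ in this annulus, and
\[
\|\cK'-\cK-t\cF_\Omega[\mu,\nu]\|_{r_7}\le\Lambda t^{31/30},\qquad \|G'-G\|_{L^2(\Sigma)}+\dist_{r_7}(\Omega,\Omega')\le\Lambda t^{1/2}.
\]
\end{proposition}

\begin{proposition}\label{propCone}
There is $\eps_0>0$ with the following property. For each frame, one can assign a form $Q_\Omega$ to every state $\Omega$ admissible at $\rho$ in such a way that
\begin{equation}\label{Qbound}
\|Q_\Omega\|_{r_3}\le\Lambda,\qquad\|Q_\Omega-Q_{\Omega'}\|_{r_3}\le\Lambda\dist_{r_1}(\Omega,\Omega'),
\end{equation}
and the form of the ideal state is invariant under rotations. If
\begin{equation}\label{close}
\|(s_v-s_v^*)(\cdot,-d)\|_{C^3(r_2\le r\le b)}\le\eps_0\|v\|_{r_1}\qquad\text{for all }v\in\cV,
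\end{equation}
then every symmetric form $q$ with $\|q-Q_\Omega\|_{r_4}\le1/\Lambda$ equals $\cF_\Omega[\mu,\nu]$ for some control.
\end{proposition}

\subsection{The fine-tuning procedure.}

\begin{theorem}\label{thMain}
Let $\lambda>0$, the obstacle $\Omega^\circ$ and the radius $a'>a$ be arbitrary. There is a continuous positive function $H$, smooth away from one circle and equal to $d$ outside a compact subset of $\{a<r<a'\}$, such that $\Omega(H)$ is perfectly invisible and supports no trapped mode at the parameter $\lambda$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the parameters.} We use the frames $(\rho_n,g_n,\ell_n)$, $n\ge1$, with
\[
g_n:=\frac{g_0}{14n^2},\qquad\rho_1:=b_*,\qquad\rho_{n+1}:=\rho_n+7g_n .
\]
Thus $\rho_n\uparrow\rho_\infty<b_*+g_0$. We let $\ell_n\downarrow0$ so slowly that Propositions \ref{propReal} and \ref{propCone} hold in the $n$-th frame with $\Lambda=\Lambda_n:=Cn^p$, for some fixed $C,p$. For this it suffices to keep $\ell_n$ constant on long enough blocks. Let $Q^n_\Omega$ and $\|\cdot\|_{[n]}$ denote the form $Q_\Omega$ and the norm $\|\cdot\|_{r_4}$ of the $n$-th frame.

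Let $\Omega_0$ be the ideal state. Once $\Omega_{n-1}$ is known, let $q_n$ be the form $Q^n_{\Omega_{n-1}}$ composed with the projection onto the angular modes $|m|\le C_1n^3$. By \eqref{Bessel} and \eqref{Qbound}, the truncation error in $\|\cdot\|_{[n]}$ is at most $C\Lambda_n\exp(-cC_1n^3g_n)$. For a large fixed $C_1$ we therefore have
\begin{equation}\label{trunc}
\|q_n-Q^n_{\Omega_{n-1}}\|_{[n]}\le\frac1{4\Lambda_n},\qquad\|q_n\|_r\le e^{Cn^3}\quad\text{for all }r\in B .
\end{equation}
Finally, set $t_{n+1}:=t_n^{61/60}$. For any fixed $c,C>0$,
\begin{equation}\label{fast}
\sum_{n\ge1}t_n^c\,e^{Cn^3}\to0\qquad\text{as }t_1\to0 .
\end{equation}
Every smallness condition below follows from \eqref{fast}, so that one choice of $t_1$ serves for all $n$.

\textbf{Step 2: the induction.} We construct domains $\Omega_n=\Omega(H_n)$, admissible at $\rho_n$, such that
\begin{equation}\label{ind}
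\|\cK_n+t_nq_n\|_{[n]}\le\frac{t_n}{4\Lambda_n},\qquad\|G_n-G_{n-1}\|_{L^2(\Sigma)}+\dist_{\rho_n}(\Omega_{n-1},\Omega_n)\le t_n^{1/3}.
\end{equation}
The form $q_1$ is invariant under rotations and involves finitely many modes. By \eqref{Ktau}, we can achieve $\cK^\tau=-t_1q_1$ by changing finitely many entries of $\tau^*$ by $O(t_1)$. Proposition \ref{propMoats} then provides $\Omega_1$.

Suppose that $\Omega_1,\dots,\Omega_n$ are constructed, so that $q_{n+1}$ is defined. By \eqref{ind}, \eqref{decay} and local elliptic estimates, the left side of \eqref{close} for $\Omega_n$ in the $n$-th frame is at most $C\sum_{j\le n}g_j^{-p}t_j^{1/3}\|v\|_{r_1}$. So \eqref{close} holds. Put
\[
q:=-t_n^{-1}(\cK_n+t_{n+1}q_{n+1}).
\]
Then
\[
q-Q^n_{\Omega_n}=-\big(t_n^{-1}\cK_n+q_n\big)+\big(q_n-Q^n_{\Omega_{n-1}}\big)+\big(Q^n_{\Omega_{n-1}}-Q^n_{\Omega_n}\big)-t_n^{1/60}q_{n+1}.
\]
In $\|\cdot\|_{[n]}$, the first two terms are each at most $1/(4\Lambda_n)$, by \eqref{ind} and \eqref{trunc}. So are the last two, since they are bounded by $C\Lambda_nt_n^{1/3}$ and $t_n^{1/60}e^{C(n+1)^3}$. Hence $q=\cF_{\Omega_n}[\mu,\nu]$ for some control. Proposition \ref{propReal} with $t=t_n$ gives a domain $\Omega_{n+1}$ such that
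\[
\|\cK_{n+1}+t_{n+1}q_{n+1}\|_{[n+1]}\le C\Lambda_nt_n^{62/60}\le\frac{t_{n+1}}{4\Lambda_{n+1}} .
\]
The second inequality in \eqref{ind} follows from $\Lambda_nt_n^{1/2}\le t_{n+1}^{1/3}$. The new domain is admissible at $\rho_{n+1}$ because $\sum t_j^{1/3}\le1$.

\textbf{Step 3: the limit.} The $n$-th step changes the depth only in $\{\rho_n<r<\rho_{n+1}\}$, and by at most $a_3\ell_n$. Therefore $H_n$ converges uniformly to a continuous positive function $H$, which is smooth off $r=\rho_\infty$ and equal to $d$ beyond.

We check that $\Omega(H)$ is regular. For $f\in L^2(\Sigma)$, the functions $G_nf$ are bounded in $L^2(\Sigma)$. They are also bounded in $L^2(D_0)$. Otherwise, after normalisation, the compactness argument of Lemma \ref{lemConv} would give a nonzero harmonic function in the connected domain $\Omega(H)$ which vanishes on $\Sigma$. The same argument now gives a solution in $\Omega(H)$ with source $f$. Thus each element of the kernel of $\fa$ is orthogonal to $L^2(\Sigma)$, and so vanishes identically.

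By Lemma \ref{lemConv}(b) and \eqref{defK}, we have $\cK(v,v)=\lim\cK_n(v,v)$ for all $v\in\cV$. This limit is zero by \eqref{trunc}--\eqref{ind}.
\end{proof}

\subsection{The case of one-signed beds.}

The following argument adapts the method of monotonicity up to a finite-dimensional subspace, due to Harrach, Pohjola and Salo \cite{HPS}.

\begin{proposition}\label{propSign}
Let $H$ be continuous and positive, and let $\Omega(H)$ be perfectly invisible. For each $\rho>a$, the function $H-d$ either vanishes in $\{r>\rho\}$ or takes both signs there.
\end{proposition}

\begin{proof}
Suppose that $H-d$ has one sign in $\{r>\rho\}$ and is nonzero on a closed disc $\omega\subset\{r>\rho'\}$, where $\rho'>\rho$. Take $\chi$ as in \eqref{uv}. For real finite combinations $v$ of plane waves, choose solutions $u$, linearly in $v$, such that $u-v\varphi$ decays exponentially. Let $\Omega^-:=\Omega\setminus\{r\ge\rho,\ z\le-d\}$, and put
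\[
s:=u-\chi v\varphi\ \text{ in }\Omega^-,\qquad\mathfrak b(s):=\|\nabla s\|^2_{L^2(\Omega^-)}-\lambda\|s\|^2_{L^2(\Gamma)} .
\]
Test \eqref{pb} with $u$ if $H\ge d$ for $r>\rho$, and with $\chi v\varphi-s$ if $H\le d$ there. Green's formula gives, respectively,
\begin{align*}
\mathfrak b(s)+\|\nabla u\|^2_{L^2(\Omega\setminus\Omega^-)}&=2(f_v,s)-\|v\varphi\nabla\chi\|_{L^2(\Pi)}^2,\\
\mathfrak b(s)+\|\nabla(\chi v\varphi)\|^2_{L^2(\Pi\setminus\Omega)}&=\|v\varphi\nabla\chi\|^2_{L^2(\Pi)} .
\end{align*}
The region $r>a'$ contributes a nonnegative amount to $\mathfrak b(s)$, since $s$ contains only evanescent modes there. On $r<a'$, the form $\mathfrak b$ is coercive up to a compact term. Hence $\mathfrak b(s)\ge c\|s\|^2_{H^1(r<a')}$ for $v$ in a subspace of finite codimension. On this subspace,
\[
\inf_{c\in\bbR}\|v-c\|_{L^2(\omega)}\le C\|v\|_{H^1(r<\rho')} .
\]
In the first case this follows from $v=u-s$ on $\omega\times\{-d\}$ and the trace inequality. In the second it follows from $\partial_z(v\varphi)=v\varphi'$.

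By Runge approximation \cite{La}, combinations of plane waves approximate any solution of the Helmholtz equation given near the union of two disjoint closed discs. Prescribe zero near $\{r\le\rho'\}$ and, near $\omega$, a space of solutions whose dimension exceeds the above codimension. Since nonzero constants are not solutions, this contradicts the last inequality.
\end{proof}

Only the compactness in \eqref{Garding} was used in $\{r<\rho\}$, so the proof also applies when the bed varies right up to the wall of a cylinder, as in \cite{PN}. A continuous non-flat radial profile which is analytic on each of finitely many closed intervals has one sign near the outer end of its support. The bare cylinder is visible, by \eqref{Ktau} with $\tau=0$. Hence no such profile cloaks a cylinder perfectly.

\section{The cone of first-order corrections.}\label{secCone}

In this section we prove Proposition \ref{propCone}.

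\subsection{The energy of a trench.}

Put $y=\theta-\theta_0$ and $c_n:=\int_0^1\psi'(\theta_0+L\sigma)\cos(\pi n\sigma)\,d\sigma$. Separation of variables gives
\begin{gather}
U_I=\psi(\theta_0)+c_0y+2\sum_{n\ge1}\frac{Lc_n}{\pi n}\sin\frac{\pi ny}L\,\frac{\cosh(\pi n(\ell-\zeta)/L)}{\cosh(\pi n\ell/L)},\nonumber\\
\frac{E_I(\psi)}{\ell L}=c_0^2+2\sum_{n\ge1}\frac L{\pi n\ell}\tanh\Big(\frac{\pi n\ell}L\Big)c_n^2 .\label{EI}
\end{gather}
We have $|c_n|\le Cn^{-2}\|\psi\|_{C^3}$, and the function $\sigma\mapsto\sigma\tanh(1/\sigma)$ is Lipschitz and bounded by $1$. Therefore
\begin{equation}\label{EIprop}
E_I(\psi)\le\ell L\|\psi'\|_\infty^2,\qquad|\nabla U_I|\le C\|\psi\|_{C^3},\qquad \operatorname{Lip}_I\frac{E_I(\psi)}{\ell L}\le C(\ell)\|\psi\|^2_{C^3}.
\end{equation}
We compare trenches with tunnels joining the ends of the arcs, whose total energy has the form
\[
\cT_f(\psi):=\int_\cI f(I)\,\frac{(\psi(\theta_0+L)-\psi(\theta_0))^2}{L^2}\,dI .
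\]

\begin{lemma}\label{lemVolterra}
There is an isomorphism $\cP$ of the space of bounded Borel functions on $\cI$, depending only on $\ell$ and commuting with rotations, such that $F_\mu=\cT_{\cP\mu}$. Moreover, $\cP1$ is a continuous function of $L\in[0,\pi]$.
\end{lemma}

\begin{proof}
Let $\kappa_j:=(j-\frac12)\pi/\ell$. Inserting $\xi^{-1}\tanh(\ell\xi)=\frac2\ell\sum_{j\ge1}(\xi^2+\kappa_j^2)^{-1}$ in \eqref{EI} and summing the cosine series, we find
\begin{gather*}
E_I(\psi)=2\iint_{0<y<y'<L}\big(\gamma_L(y'-y)+\gamma_L(y'+y)\big)\psi'(\theta_0+y)\psi'(\theta_0+y')\,dy\,dy',\\
\gamma_L(y):=\frac1\ell\sum_{j\ge1}\frac{\cosh\kappa_j(L-y)}{\kappa_j\sinh\kappa_jL}.
\end{gather*}
The function $\gamma_L''$ is symmetric about $L$ and decreases on $(0,L]$. On this interval,
\begin{equation}\label{gam}
0\le-\gamma_L'(y)\le\frac1\ell\sum_je^{-\kappa_jy}\le\frac Cy,\qquad0\le\gamma_L''(y)\le\frac1\ell\sum_j\Big(2\kappa_j+\frac1L\Big)e^{-\kappa_jy}\le\frac C{y^2}.
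\end{equation}
Let $Z(y,y'):=(\psi(\theta_0+y')-\psi(\theta_0+y))^2$. Expressing the kernel through its value at $(0,L)$ and its derivatives, we obtain
\begin{align*}
E_I(\psi)={}&2\gamma_L(L)Z(0,L)-2\int_0^L\gamma_L'(y)\big(Z(0,y)+Z(L-y,L)\big)\,dy\\
&+\iint_{0<y<y'<L}\big(\gamma_L''(y'-y)-\gamma_L''(y'+y)\big)Z(y,y')\,dy\,dy' .
\end{align*}
All the weights are nonnegative. By Fubini's theorem, $F_\mu=\cT_{\cP\mu}$ with
\begin{align*}
\cP\mu(\theta_0,y)={}&\frac{2y\gamma_y(y)}\ell\,\mu(\theta_0,y)+\frac{y^2}\ell\int_y^\pi\Big\{-2\gamma_L'(y)\big(\mu(\theta_0,L)+\mu(\theta_0+y-L,L)\big)\\
&\qquad+\int_0^{L-y}\big(\gamma_L''(y)-\gamma_L''(y+2\sigma)\big)\mu(\theta_0-\sigma,L)\,d\sigma\Big\}\frac{dL}L .
\end{align*}
The first coefficient is continuous and positive on $(0,\pi]$ and tends to $1$ as $y\to0$. By \eqref{gam}, the remaining term is bounded by $C(\ell)\int_y^\pi\sup_\theta|\mu(\theta,L)|\,dL$. So $\cP$ is a Volterra operator of the second kind, and it is invertible. For $\mu=1$ the integral term equals
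\[
\frac{y^2}\ell\int_y^\pi\big((L-y)\gamma_L''(y)-3\gamma_L'(y)\big)\frac{dL}L .
\]
Since $y^2\gamma''_L(y)\to1/\pi$ as $y\to0$, it is continuous on $[0,\pi]$ by dominated convergence.
\end{proof}

\subsection{Trenches which compensate a rise of the bottom.}

\begin{lemma}\label{lemAnchor}
There are $N_0$ and $c\in\bbR$, depending only on $\ell$, and for each $b\in B$ a function $\mu_1(L)$ with $|\mu_1-1|\le1/2$, such that the form
\[
v\mapsto F_{\mu_1}(v(b,\cdot))-c\int_{r<b}|\nabla v|^2\,dx
\]
on $\cV$ involves only the angular modes $|m|\le N_0$.
\end{lemma}

\begin{proof}
Let $\psi=v(b,\cdot)=\sum\psi_me^{im\theta}$. Suppose that $f(L)=L^2\beta(L)/(2-2\cos L)$, where $\beta=\sum_{j\ge0}\beta_j\cos jL$. The formula for the Fej\'er kernel gives
\[
\cT_f(\psi)=2\pi^2\sum_mS_{|m|}|\psi_m|^2,\qquad S_m:=\sum_{0\le j<m}(m-j)\beta_j .
\]
The function $\beta$ which corresponds to $f=\cP1$ is continuous. Approximate it uniformly by a cosine polynomial $\tilde\beta$. Adding a term $AJ^{-1}\cos JL$ with $J$ large, we may assume that $\sum j\tilde\beta_j=0$. Then $S_m=\tilde\beta(0)m$ for large $m$.

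On the other hand,
\[
\int_{r<b}|\nabla v|^2\,dx=2\pi\sum_m(|m|+\epsilon_{|m|})|\psi_m|^2,\qquad0\le\epsilon_m\le Cm^{-2}\quad(m\ge1).
\]
Indeed, in the mode $m$, the difference $w$ between $v$ and the harmonic extension of $\psi$ vanishes on $r=b$ and solves $-\Delta w=k^2v$. Hence $\|\nabla w\|\le k^2b|m|^{-1}\|v\|_{L^2(r<b)}\le C|\psi_m|/|m|$.

Add to $\tilde\beta$ the cosine series for which $S_m=\tilde\beta(0)\epsilon_m$ if $m>N_0$, and $S_m=0$ otherwise. Its coefficients are the second differences of this sequence, so its supremum norm is $O(1/N_0)$, uniformly in $b$. The resulting $f$ is as close to $\cP1$ as we wish. We take $\mu_1:=\cP^{-1}f$ and $c:=\pi\tilde\beta(0)$.
\end{proof}

Let $\nu_1$ be the measure $-c\,dx$ on $\{r_2<r<b\}$, and define
\[
Q_\Omega:=\cF_\Omega[\mu_1,\nu_1].
\]
For the ideal state this form is invariant under rotations. To prove \eqref{Qbound}, let $A$ be the bilinear form of $\cF[\mu_1,\nu_1]$. It is diagonal in the angular modes. Since $u_v=v+s_v$ on the bottom,
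\[
Q_\Omega(v,v)=A(v,v)+2A(v,s_v)+A(s_v,s_v).
\]
By Lemma \ref{lemAnchor}, $A(v,v)$ is the sum of $c\int_{r<r_2}|\nabla v|^2dx$ and of a form in the modes $|m|\le N_0$. So $|A(v,v)|\le\Lambda\|v\|^2_{r_3}$.

Let $s$ be of type $Y$ in $r\ge r_1$, and let $r\in[r_2,b]$. By \eqref{decay} and elliptic estimates in balls of radius $g$, the $m$-th component of $s$ and its gradient are bounded on the bottom, at radius $r$, by
\[
\Lambda\Big(\frac{r_1}{r-g}\Big)^{|m|}\|s\|_{L^2(r=r_1)} .
\]
The corresponding bound for $v$ is $C(1+|m|)(r/r_3)^{|m|}\|v\|_{r_3}$. The product of the two ratios is at most $r_2/r_3$. Summing over $m$, we get
\[
|A(v,s)|\le\Lambda\|v\|_{r_3}\|s\|_{L^2(r=r_1)} .
\]
Elliptic estimates also give $|A(s,s')|\le\Lambda\|s\|_{L^2(r=r_1)}\|s'\|_{L^2(r=r_1)}$. Together with \eqref{sbound}, these bounds prove both parts of \eqref{Qbound}.

\subsection{A ball of corrections.}

Assume \eqref{close}. We show that any symmetric form $q$ with $\|q\|_{r_4}\le1$ can be written
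\begin{equation}\label{span}
q=\cF_\Omega[\mu_2,\nu_2],\qquad\sup|\mu_2|+|\nu_2|(\bbR^2)\le\Lambda,
\end{equation}
where $\mu_2$ may change sign. Trenches do not see a field which is constant on $r=b$, so we first treat that field by means of $\nu_2$.

\textbf{Step 1.} Identify the completion of $\cV$ in $\|\cdot\|_b$ with $L^2(\bbT)$ by taking the trace, and let $\sT v:=u_v(b,\cdot,-d)$. For the ideal state, this is a Fourier multiplier $\sT_*$ whose symbol is bounded above and below in modulus, by \eqref{Bessel}. By \eqref{close},
\[
\|(\sT-\sT_*)v\|_{H^3(\bbT)}\le C\eps_0\|v\|_{r_1}.
\]
For small $\eps_0$, therefore, $\sT$ is invertible and $\|\sT^{-1}\|\le C$. Put $v_0:=\sT^{-1}1$ and $v_0^*:=\sT_*^{-1}1$. The trace of $v_0-v_0^*=-\sT_*^{-1}(\sT-\sT_*)v_0$ is $O(\eps_0)$ in $H^3(\bbT)$. On the bottom circle $r=r_4$ we thus have, uniformly,
\[
\nabla u_{v_0}=\frac{U_0'(r_4)}{U_0(b)}\,\frac xr+O(\eps_0).
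\]

\textbf{Step 2.} Let $\sD$ map $v(r_4,\cdot)\in H^1(\bbT)$ to $(\nabla u_{v_0}\cdot\nabla u_v)(r_4,\cdot,-d)\in L^2(\bbT)$. It differs by $O(\eps_0)$ from the multiplier with symbol
\[
\frac{U_0'(r_4)\,U_m'(r_4)}{U_0(b)\,J_m(kr_4)},
\]
whose modulus is comparable to $1+|m|$. We fix $\eps_0$ so small that $\sD$ is invertible as well, with $\|\sD^{-1}\|\le C$. There is then $\sigma\in L^2(\bbT)$, of norm at most $C$, such that $q(v_0,v)=\int_\bbT\sigma\,\sD v\,d\theta$ for all $v$. Let $\nu_2$ be the measure $\sigma\,d\theta$ on $r=r_4$. The form $q':=q-\cF_\Omega[0,\nu_2]$ satisfies
\[
q'(v_0,\cdot)=0,\qquad\|q'\|_{r_5}\le\Lambda .
\]

\textbf{Step 3.} We have $\sT=\mathrm{Id}+\mathsf S$ with $\|\mathsf Sv\|_b\le C\|v\|_{r_1}$. By \eqref{Bessel}, $\|v\|_{r_5}\le\Lambda\|v(b,\cdot)\|_{L^1}$. The identity $\sT^{-1}=\mathrm{Id}-\sT^{-1}\mathsf S$ then gives $\|\sT^{-1}\psi\|_{r_5}\le\Lambda\|\psi\|_{L^1}$. So the form $q'(\sT^{-1}\cdot,\sT^{-1}\cdot)$ has a symmetric kernel $\mathsf k$ on $\bbT^2$, with $|\mathsf k|\le\Lambda$. This form annihilates the constants. Hence, for $\psi=\sT v$,
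\[
q'(v,v)=-\frac12\iint\mathsf k(\theta,\theta')(\psi(\theta)-\psi(\theta'))^2\,d\theta\,d\theta'=\cT_f(\psi),\qquad f(I):=-L^2\mathsf k(\theta_0,\theta_0+L).
\]
Taking $\mu_2:=\cP^{-1}f$ proves \eqref{span}.

Since $1/2\le\mu_1\le3/2$, it follows that every form within distance $1/(2\Lambda)$ of $Q_\Omega$ in $\|\cdot\|_{r_4}$ equals $\cF_\Omega[\mu,\nu]$, with $0\le\mu\le2$ and $|\nu|(\bbR^2)\le C(\ell)$. Dividing $Q_\Omega$ by $\max(2,C(\ell))$ completes the proof of Proposition \ref{propCone}. \qed

\section{Justification of asymptotics.}\label{secJust}

\subsection{Thin trenches: proof of Proposition \ref{propReal}.}

Set $\delta:=t^{1/30}$ and $W:=t^{2/5}$. The condition $t\le1/\Lambda$ allows us to assume that $\delta$ is much smaller than $g$ and $\ell$.

\textbf{Step 1: the geometry.} Divide $\cI$ into at most $C\delta^{-2}$ cells of diameter $O(\delta)$, in such a way that the $j$-th cell contains an arc $I_j$ of length $L_j\ge\delta/2$. Put
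\[
w_j:=\frac t{\ell L_j}\int_{\text{cell }j}\mu\,dI\le\Lambda t\delta,\qquad b_j:=b+2\delta+2jW,\qquad\zeta:=-\frac{z+d}b,
\]
and discard the cells with $w_j=0$. Note that $b_j+W\le b+3\delta$. The $j$-th trench is the set
\[
b_j<r<b_j+w_j,\qquad\theta\in I_j,\qquad0<\zeta<\ell .
\]
At each end it opens into a well, given by $b_j<r<b_j+W$ and $0<\zeta<\ell$, with $\theta$ in the adjacent interval of length $W$. Let $\varpi$ be the union of all trenches and wells.

We also add to the depth the function $h$ obtained by mollifying $t\nu$ at the scale $\delta$. It is supported in $\{r_2-\delta\le r\le b+\delta\}$, away from $\varpi$, and $\|h\|_{C^1}\le Ct\delta^{-3}$. The resulting domain $\Omega'$ is the image of $\Omega\cup\varpi$ under $\mathrm{Id}+X$. Here $X:=(0,0,-h(x)\vartheta(z))$, where $\vartheta$ is smooth, $\vartheta(-d)=1$, and $\vartheta=0$ for $z\ge-2d/3$. After this change of variables, the form of $\Omega'$ becomes
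\begin{gather*}
\fa'(u,\Psi)=\fa(u,\Psi)+(\mathsf A\nabla u,\nabla\Psi)_\Omega+(\nabla u,\nabla\Psi)_\varpi,\\
\mathsf A=(\operatorname{div}X)\mathrm{Id}-DX-DX^\top+O(t^2\delta^{-6}).
\end{gather*}
The norm $\tn\cdot$ is now taken on $\Omega\cup\varpi$.

\textbf{Step 2: an approximate solution.} Let $V:=\Pi\cap\{r_2-g/4<r<b+g/4,\ z<-2d/3\}$. Suppose that $u\in H^1(\Omega_R)$ is harmonic in $V$, satisfies the Neumann condition on the bottom of $V$, and has $\|u\|_{C^3(V)}\le1$. We construct an extension $\tilde u$ to $\varpi$ for which the discrepancy $\cR_u(\Psi):=\fa'(\tilde u,\Psi)-\fa(u,\Psi)$ satisfies
\begin{equation}\label{disc}
|\cR_u(\Psi)|\le\Lambda\delta t^{1/2}\tn\Psi,\qquad|\cR_u(\tilde u)-t\cF[\mu,\nu](u)|\le\Lambda\delta t .
\end{equation}

The term with $\mathsf A$ contributes $O(t\delta^{-3})$ to the first estimate. For the second, we use Rellich's identity
\[
(\operatorname{div}X)|\nabla u|^2-2DX\nabla u\cdot\nabla u=\operatorname{div}\big(|\nabla u|^2X-2(X\cdot\nabla u)\nabla u\big).
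\]
It gives
\[
(\mathsf A\nabla u,\nabla u)_\Omega=\int h|\nabla u(x,-d)|^2dx+O(t^2\delta^{-6})=t\int|\nabla u(x,-d)|^2d\nu+O(t\delta).
\]

In the $j$-th trench, let $U(\theta,\zeta)$ be the function $U_{I_j}$ with datum $u(b_j,\cdot,-d)$. Extend it by constants into the two wells, and set
\[
\tilde u:=U+\big(u(r,\theta,-d)-U(\theta,0)\big)(1-\zeta/W)_+ .
\]
The second term has a bounded gradient, and its support has total volume $O(\delta^{-2}W^3)=O(\delta^4t)$. By \eqref{EIprop}, $\|\nabla U\|^2_{L^2(\varpi)}\le C\sum w_j\ell L_j\le Ct$. So the second term affects \eqref{disc} only within the stated errors. Next,
\[
(\nabla U,\nabla\Psi)_\varpi=\sum_j\int_{b_j}^{b_j+w_j}\int_{I_j\times(0,\ell)}\Big(\frac br\,\partial_\theta U\partial_\theta\Psi+\frac rb\,\partial_\zeta U\partial_\zeta\Psi\Big)d\theta\,d\zeta\,dr .
\]
Since $r/b=1+O(\delta)$, we may replace both coefficients by $1$, again within the stated errors. For $\Psi=U$, the sum then equals
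\[
\sum_jw_jE_{I_j}(u(b_j,\cdot,-d))=tF_\mu(u(b,\cdot,-d))+O(\Lambda t\delta),
\]
by \eqref{EIprop}. This proves the second estimate in \eqref{disc}.

For general $\Psi$, we integrate by parts in $(\theta,\zeta)$. As $\nabla U$ is bounded, it remains to estimate the integral of $|\Psi|$ over the tops and the end faces of the trenches. The trace theorem bounds the $L^4$ norm of $\Psi$ on $\{r_1<r<r_7,\ z=-d\}$ by $\Lambda\tn\Psi$. The tops have total area at most $\Lambda t/\delta$, and so contribute at most $\Lambda(t/\delta)^{3/4}\tn\Psi$.

For an end face, let $\overline\Psi(\zeta)$ be the mean of $\Psi$ over the cross-section of the adjacent well, and write
\[
\Psi=(\Psi-\overline\Psi)+(\overline\Psi-\overline\Psi(0))+\overline\Psi(0).
\]
For the first term we use the trace and Poincar\'e inequalities on a square of side $W$. For the second we integrate $\partial_\zeta\Psi$ over the well, and for the third we use the $L^4$ bound. This gives
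\[
\int_{\text{face}}|\Psi|\le\Lambda\big(w_j^{1/2}W^{1/2}+w_jW^{-1}+w_jW^{-1/2}\big)\tn\Psi\le\Lambda t^{3/5}\tn\Psi .
\]
There are $O(\delta^{-2})$ faces, and $\delta^{-2}t^{3/5}=\delta t^{1/2}$. Thus \eqref{disc} is proved.

\textbf{Step 3: solvability.} Let $f,f'\in L^2(\Sigma)$, and suppose that $\fa'(u',\Psi)=(f',\Psi)$ for all $\Psi$. By Lemma \ref{lemApriori} and local regularity, $u:=Gf$ satisfies $\|u\|_{C^3(V)}\le\Lambda\|f\|$. Moreover,
\[
(Gf',f)=(f',u)=\fa'(u',\tilde u)=(f,u')+\cR_u(u').
\]
From \eqref{disc} and \eqref{Cacc} we deduce
\[
\|u'-Gf'\|_{L^2(\Sigma)}\le\Lambda t^{1/2}\big(\|u'\|_{L^2(\Sigma)}+\|f'\|\big).
\]
If $f'=0$, then $u'$ vanishes on $\Sigma$ and hence everywhere. So $\Omega'$ is regular, and $\|G'-G\|_{L^2(\Sigma)}\le\Lambda t^{1/2}$.

\textbf{Step 4: the error estimate.} Let $\|v\|_{r_7}\le1$ and $u:=u_v$. By \eqref{sbound}, $\|u\|_{C^3(V)}\le\Lambda$. The difference $u'_v-\tilde u$ is of type $Y$, and $\fa'(u_v'-\tilde u,\Psi)=-\cR_u(\Psi)$. Lemma \ref{lemApriori} gives $\tn{u_v'-\tilde u}\le\Lambda\delta t^{1/2}$, which implies the bound on $\dist_{r_7}$. By the symmetry of $\mathcal N$ and Green's formula,
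\[
\cK'(v,v)-\cK(v,v)=\int_{r=R}(u\,\partial_ru'_v-u'_v\,\partial_ru)\,dS=\cR_u(u'_v)=\cR_u(\tilde u)+O(\Lambda\delta^2t).
\]
Together with \eqref{disc}, this is the required expansion.

Finally, we approximate the depth from below by smooth functions, changing it only over $\varpi$ and keeping it at least $d$ there. We use Lemma \ref{lemConv}(a), and a cut-off varying in $(b+g/2,b+3g/4)$ in \eqref{uv} and \eqref{defK}. They show that this changes the quantities in the proposition as little as we wish. \qed

\subsection{Resonant moats: proof of Proposition \ref{propMoats}.}\label{secMoats}

We first describe the effect of lowering a wall. Let $\Omega_-$ and $\Omega_+$ be axisymmetric domains on the inner and outer sides of a wall $r=\varrho$. We assume that each is a chain of annular basins with flat bottoms, or the truncated exterior of a cylinder. Let $\cA_\pm$ be the self-adjoint operators in $L^2(\Omega_\pm)$ generated by $\fa$, and let $\cA_\eta$ be the operator obtained when the top of the wall is lowered to $z=-\eta$. The form domain $\mathcal H_\eta$ of $\cA_\eta$ consists of the functions in $\mathcal H:=H^1(\Omega_-)\oplus H^1(\Omega_+)$ which have no jump across the gap. These spaces increase as $\eta\downarrow0$, and their union is dense in $\mathcal H$. By compactness, $\cA_\eta\to\cA_-\oplus\cA_+$ in the norm resolvent sense, and eigenfunctions converge in $\mathcal H$.

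In a fixed angular mode, we regard functions as functions of $(r,z)$. Put $P:=(\varrho,0)$.

\begin{lemma}\label{lemGap}
Suppose that, in the mode $m$, the number $\xi$ is a simple eigenvalue of $\cA_-$ and is not an eigenvalue of $\cA_+$. Suppose also that its eigenfunction $\psi$ satisfies $\psi(P)\ne0$. Let $(\xi_\eta,\psi_\eta)$ be the normalised eigenpair of $\cA_\eta$ which tends to $(\xi,\psi)$. Then there are nonzero numbers $\eps_\eta\to0$ such that, for $f\in L^2(\Omega_+)$ in the mode $m$,
\[
(\psi_\eta,f)=\eps_\eta\Big(\big((\cA_+-\xi_\eta)^{-1}f\big)(P)+O(\eta^{1/12}\|f\|)\Big).
\]
\end{lemma}

\begin{proof}
The functional $\Phi(u):=\fa(\psi_\eta,u)-\xi_\eta(\psi_\eta,u)$ on $\mathcal H$ vanishes on $\mathcal H_\eta$ and tends to zero in norm. Fix a smooth function $e$ on $\Omega_+$ which equals $1$ near $P$ and has small support. Extend it by zero to $\Omega_-$, and put $\eps_\eta:=\Phi(e)$.

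Let $u$ be of class $H^2$ near $P$ on each side, and let $[u]$ be its jump at $P$. The function $u-[u]e$ has the same value at $P$ from both sides. Replace it by this value near the gap, using a cut-off of scale $\eta$. The result lies in $\mathcal H_\eta$. Since $H^2\subset W^{1,3}$ in two dimensions, the change has norm $O(\eta^{1/3})$ in $\mathcal H$. Therefore
\begin{equation}\label{flux}
\Phi(u)=\eps_\eta[u]+O\big(\eta^{1/3}\|u\|_{H^2\text{ near }P}\big).
\end{equation}
Take $u=(\cA_+-\xi_\eta)^{-1}f$, so that $\Phi(u)=(\psi_\eta,f)$. Here $H^2$ regularity holds because the corner at $P$ is a right angle. It remains to show that $|\eps_\eta|\ge c\eta^{1/4}$.

Define $w\in\mathcal H$ by $(\psi_\eta-w,u)_{\mathcal H}=\Phi(u)$ for all $u$. Near $P$, on each side of the full wall, $w$ solves $-\Delta w+w=(1+\xi_\eta)\psi_\eta$, with $\partial_zw=\lambda\psi_\eta$ on the surface and the Neumann condition on the wall. Hence $w\to\psi$ in $H^2$ near $P$. The jump of $\psi_\eta-w$ is thus bounded away from zero along the whole gap, which has length $\eta$. The trace embedding into $L^8$ and \eqref{flux} give
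\[
c\eta^{1/4}\le\|\psi_\eta-w\|^2_{\mathcal H}=-\Phi(w)\le C|\eps_\eta|+C\eta^{1/3}.\qedhere
\]
\end{proof}

A change in the depths of the basins can be transferred to the coefficients by a vertical stretching near the bottoms. The above convergences and estimates are therefore locally uniform in these depths, and $\xi_\eta$ and $\eps_\eta^2$ depend on them continuously.

We now prove the proposition. By truncation and a small perturbation, we may assume that $\tau_m\ne0$ for $m\le N$ and $\tau_m=0$ for $m>N$.

\textbf{Step 1: the moats.} Let $\varkappa_{m,0}<\varkappa_{m,1}<\dots$ be the Neumann eigenvalues of $-\Delta$ in the planar annulus $1<r<1+\omega$, in the mode $m$. They are analytic in $\omega>0$ and strictly increasing in $|m|$, and $\omega^2\varkappa_{m,n}\to\pi^2n^2$ as $\omega\to0$. Hence there are arbitrarily small $\omega$ such that
\begin{equation}\label{moat}
\varkappa_{N,1}<\varkappa_{0,2},\qquad\varkappa_{j,1}\ne\varkappa_{m,0}\quad\text{for }0\le j\le N,\ m\in\mathbb Z .
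\end{equation}
Then $\varkappa_{j,1}$ differs from all $\varkappa_{m,n}$ with $(|m|,n)\ne(j,1)$. Put walls at the radii $\varrho_j:=a_0(1+\omega)^{j-N-1}$, $0\le j\le N+1$, taking $\omega$ so small that $\varrho_0>a$ and $\varkappa_{0,1}>\lambda^2a_0^2$. For $\alpha$ in a small cube $[-\bar\alpha,\bar\alpha]^{N+1}$, give the $j$-th moat $\varrho_j<r<\varrho_{j+1}$ the constant depth for which the squared wave number is $\varkappa_{j,1}\varrho_j^{-2}-\alpha_j$.

By separation of variables, the operator of this moat has the eigenvalue $\alpha_j$ in the modes $\pm j$, and the eigenfunction does not vanish on the outer waterline. For small $\bar\alpha$, the moat has no other eigenvalue in $[-2\bar\alpha,2\bar\alpha]$, and the exterior of the cylinder has none.

\textbf{Step 2: connecting the moats.} We lower the walls $\varrho_1,\dots,\varrho_N$ one after another, each by a sufficiently small amount. We claim that, for all $\alpha$ in the cube, the chain of the moats $0,\dots,j$ then has the following property. Its spectrum in $[-2\bar\alpha,2\bar\alpha]$ consists of one simple eigenvalue $\xi_m(\alpha)$ in each of the modes $\pm m$, $0\le m\le j$. Moreover $|\xi_m-\alpha_m|<\bar\alpha/2$, and the eigenfunction does not vanish at $(\varrho_{j+1},0)$.

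The spectral assertions follow by induction from resolvent convergence, and so does the last assertion for $m=j$. Let $m<j$. By Lemma \ref{lemGap}, the eigenfunction divided by $\eps_\eta$ is close, in $L^2$ of the $j$-th moat, to the Green function of that moat with pole at $(\varrho_j,0)$. By local regularity, the two are also close at $(\varrho_{j+1},0)$.

This value of the Green function is positive. Indeed, expansion in the vertical modes writes it as a sum, with positive weights, of end-to-end values of the Green function of the radial Neumann problem. Such a value is positive when the spectral parameter lies below the spectrum, and it changes sign exactly at the eigenvalues. For the evanescent modes, the parameter is negative if $\bar\alpha$ is small. For the propagating mode, it equals $\varkappa_{j,1}\varrho_j^{-2}+O(\bar\alpha)$, and by \eqref{moat} exactly two eigenvalues lie below it. All terms are thus positive, which proves the claim.

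\textbf{Step 3: tuning.} Lower the outer wall $r=a_0$ by $\eta$. Let $\xi_{m,\eta}(\alpha)$ and $\eps_{m,\eta}(\alpha)$ be given by Lemma \ref{lemGap}. For small $\eta$, the continuous function $\xi_{m,\eta}-\eps^2_{m,\eta}/\tau_m$ has opposite signs on the faces $\alpha_m=\pm\bar\alpha$. By the Poincar\'e--Miranda theorem, there is $\alpha$ such that
\[
\xi_{m,\eta}=\eps_{m,\eta}^2/\tau_m\ne0,\qquad m=0,\dots,N .
\]
For this $\alpha$, the operator $\cA_\eta$ is invertible. Let $f\in L^2(\Pi_1)$ have norm at most $1$. As $\eta\to0$, we have $\xi_{m,\eta}\to0$. So, by Lemma \ref{lemGap}, the small eigenvalues contribute $\sum_{|m|\le N}\tau_{|m|}|e_m(f)|^2+o(1)$ to $(\cA_\eta^{-1}f,f)$. By resolvent convergence, the rest of the spectrum contributes $(G_cf,f)+o(1)$. Both remainders are uniform in $f$, and hence $\cA_\eta^{-1}\to G^\tau$ on $L^2(\Pi_1)$.

\textbf{Step 4: the obstacle.} So far the obstacle lies in the closed, connected basin $r<\varrho_0$. Increase the depth there by $\sigma h$, where $h\ge0$ is smooth, nonzero, and compactly supported in $\{a<r<\varrho_0\}$. The nonzero sloshing eigenvalues of the basin increase strictly with $\sigma$. This follows from the min-max principle, because the restriction of a nonconstant harmonic function to the smaller basin has a strictly smaller Dirichlet integral. We can therefore choose $\sigma$ so that $\lambda$ is not one of them. The whole domain is then regular, and its Green operator on $L^2(\Pi_1)$ is that of Step 3. We lower the last wall by Lemma \ref{lemConv}(c), and approximate the depth from below by smooth positive functions by Lemma \ref{lemConv}(a). \qed

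\section{Conclusion.}

In the full linear theory, a continuous change of depth in a thin annulus is enough to hide any fixed obstacle from all incident waves of a given frequency, and the scattering problem remains well posed. This is an existence result and not a practical design: the ridges between the moats come close to the free surface, and the trenches become extremely narrow. Proposition \ref{propSign} shows that the bed must oscillate near its rim, but it does not exclude a Lipschitz or smooth perfect cloak. We do not know whether one exists. The simultaneous treatment of several frequencies is also left open.

\begin{thebibliography}{99}

\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, and S.A. Nazarov. Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions. \emph{Inverse Problems}, 31(4):045006, 2015.

\bibitem{BNT} A.-S. Bonnet-Ben Dhia, S.A. Nazarov, and J. Taskinen. Underwater topography invisible for surface waves at given frequencies. \emph{Wave Motion}, 57:129--142, 2015.

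\bibitem{Bu} A.L. Bukhgeim. Recovering a potential from Cauchy data in the two-dimensional case. \emph{J. Inverse Ill-Posed Probl.}, 16:19--33, 2008.

\bibitem{CS} M. Camar-Eddine and P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.}, 12:1153--1176, 2002.

\bibitem{CNT} L. Chesnel, S.A. Nazarov, and J. Taskinen. Surface waves in a channel with thin tunnels and wells at the bottom: non-reflecting underwater topography. arXiv:2004.08592, 2020.

\bibitem{CdV} Y. Colin de Verdi\`ere. Construction de laplaciens dont une partie finie du spectre est donn\'ee. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 20:599--615, 1987.

\bibitem{GN} P.G. Grinevich and R.G. Novikov. Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials. \emph{Comm. Math. Phys.}, 174:409--446, 1995.

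\bibitem{HPS} B. Harrach, V. Pohjola, and M. Salo. Monotonicity and local uniqueness for the Helmholtz equation. \emph{Anal. PDE}, 12:1741--1771, 2019.

\bibitem{La} P.D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \emph{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{Mc} M. McIver. The scattering properties of a system of structures in water waves. \emph{Quart. J. Mech. Appl. Math.}, 67(4):631--639, 2014.

\bibitem{Mo} J. Moser. A new technique for the construction of solutions of nonlinear differential equations. \emph{Proc. Natl. Acad. Sci. USA}, 47:1824--1831, 1961.

\bibitem{Po} R. Porter. Cloaking in water waves. Review article, School of Mathematics, University of Bristol.

\bibitem{PN} R. Porter and J.N. Newman. Cloaking of a vertical cylinder in waves using variable bathymetry. \emph{J. Fluid Mech.}, 750:124--143, 2014.

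\end{thebibliography}

\end{document}
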